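\documentclass[11pt]{amsart}
\usepackage{palatino, mathpazo}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hp}{\widehat{\wp}}
\newcommand{\p}{\partial}

\begin{document}

\title[The Lin--Wang Hessian formula]{A short proof of the Lin--Wang formula for \\ the Hessian of the multiple Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a trivial critical point of the multiple Green function $G_n$ of a flat torus. Lin and Wang proved that the Hessian $H(a)$ and the bubbling invariant $D(a)$ satisfy $H(a)=(-1)^n c_aD(a)$, where $c_a\ge 0$ vanishes exactly when $a$ corresponds to a multiple root of the Lam\'e polynomial $\ell_n$. We derive this theorem from one Laurent expansion at the points of $a$, without the geometry of Lam\'e curves. As a supplement we express $c_a$ in closed form through the derivative of $\ell_n$.
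\end{abstract}
\maketitle

\section{Introduction}

Fix $\tau$ in the upper half plane and let $E=\C/(\mathbb Z+\mathbb Z\tau)$, a flat torus of area $b=\operatorname{Im}\tau$. Its Green function is the even function $G$ with $-\triangle G=\delta_0-1/b$ and $\int_EG=0$. The quantities studied here come from the mean field equation
\begin{equation}\label{mfe}
\triangle u+e^u=\rho\,\delta_0\quad\text{in }E.
\end{equation}
If solutions $u_k$ with $\rho=\rho_k\to8\pi n$ blow up, they do so at $n$ distinct nonzero points. These form a critical point $a=(a_1,\dots,a_n)$ of the \emph{multiple Green function}
\[
G_n(z_1,\dots,z_n):=\sum_{i<j}G(z_i-z_j)-n\sum_{i}G(z_i).
\]
One calls $a$ \emph{trivial} if the set $\{a_1,\dots,a_n\}$ is stable under $z\mapsto-z$. The following result serves only as motivation.

\medskip
\noindent\textbf{Theorem A} (see \cite{CLW} and \cite[Theorem A]{LW})\textbf{.} \emph{If $\rho_k\ne8\pi n$ for large $k$, then $a$ is trivial and $\rho_k-8\pi n=(D(a)+o(1))\exp(-\max_Eu_k)$ for a constant $D(a)$.}
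\medskip

To write down $D(a)$, put
\[
K(z):=\exp\Big(8\pi\sum_jG(z-a_j)-8\pi nG(z)\Big),
\]
and define $\mu_i>0$ and $f_{a_i}$ by $|z-a_i|^4K(z)=\mu_ie^{f_{a_i}(z)}$ and $f_{a_i}(a_i)=0$. Take disjoint neighborhoods $\Omega_i$ of the $a_i$ whose closures cover $E$, and let $E_r:=E\setminus\bigcup_iB_r(a_i)$. As in \cite{LW},
\begin{equation}\label{D-def}
\begin{split}
D(a)&:=\lim_{r\to0}\sum_i\mu_i\Big(\int_{\Omega_i\setminus B_r(a_i)}\frac{e^{f_{a_i}}-1}{|z-a_i|^4}-\int_{\mathbb R^2\setminus\Omega_i}\frac1{|z-a_i|^4}\Big)\\
&\phantom{:}=\lim_{r\to0}\Big(\int_{E_r}K-\frac{\pi}{r^2}\sum_i\mu_i\Big).
\end{split}
\end{equation}
The second quantity is the real $2n\times2n$ determinant $H(a):=\det D^2G_n(a)$. Our purpose is to give a short proof of the theorem of Lin and Wang which links the two.

\begin{theorem}[{\cite[Theorems 1.1 and 4.1]{LW}}]\label{main}
Let $n\ge1$ and let $a$ be a trivial critical point of $G_n$. Then
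\[
H(a)=(-1)^nc_aD(a)
\]
with a constant $c_a\ge0$ which vanishes if and only if $B_a:=(2n-1)\sum_i\wp(a_i)$ is a multiple root of the Lam\'e polynomial $\ell_n$. For each $n$, this occurs on only finitely many tori up to isomorphism.
\end{theorem}

The proof in \cite{LW} rests on the theory of the Lam\'e curve $Y_n\subset\operatorname{Sym}^nE$ and its identification with the curve $C^2=\ell_n(B)$ in \cite{CLW}. It approaches $a$ along $Y_n$, finds the tangent vector there, and recognizes $D(a)$ as a Jacobian on $Y_n$. It then reduces $H(a)$ by the defining equations of $Y_n$ and applies the Jacobian criterion for smoothness. We know of no other proof. Chen, Fu and Lin \cite{CFL} follow the same method at nontrivial critical points, where Chen and Lin \cite{CL} have since found the sign of the Hessian by means of finite-part integrals.

The proof below never moves the point $a$ and does not use $Y_n$. It needs only Green's formula and the first properties of elliptic functions. Its outline is as follows. Let $X=\prod_i(\wp-\wp(a_i))$, and call an elliptic function \emph{exact} if it is the derivative of an elliptic function.

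In \S\ref{s:lame} we recall Hermite's construction of $\ell_n$ and obtain a test for multiple roots: $B_a$ is multiple if and only if $X$ is exact. The test comes from differentiating in $B$, a standard device of finite-gap theory (cf.\ \cite[\S3.3]{T}). In terms of periods it appears in Chou, Wang and Wu \cite[Lemma 2.7]{CWW}.

In \S\ref{s:D} we prove the key expansion \eqref{key}, which displays the holomorphic part of the Hessian as the constant terms of certain Laurent series. We then evaluate $D(a)$. The relation of $K$ to $X$, the partial fraction expansion of $1/X$ and the value of $D(a)$ are due to Lin and Wang \cite[\S3]{LW}; we reprove them directly. That $dz/X$ has no residues is classical, see also \cite{EGMP}.

In \S\ref{s:proof} we finish the proof. The determinant splits along one complex line, which is the linear algebra underlying the ``analytic adjunction'' of \cite{LW}. The expansion \eqref{key} supplies this line and also shows that the remaining factor vanishes precisely when $X$ is exact. This double use of \eqref{key} is what replaces the Lam\'e curve.

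Section \ref{s:value} is a supplement and is not needed for Theorem \ref{main}. It gives a closed formula for $c_a$ which, as far as we know, is new for general $n$.

\section{Lam\'e equations and Lam\'e polynomials}\label{s:lame}

Put $q_B:=n(n+1)\wp+B$. We follow \cite[\S23.7]{WW}. A product of two solutions of the Lam\'e equation $y''=q_By$ satisfies
\begin{equation}\label{hermite}
X'''-4q_BX'-2q_B'X=0.
\end{equation}
For $X=\wp^k$ the left side is $\wp'$ times
\begin{multline*}
2(2k+1)(k-n)(k+n+1)\wp^k-4kB\wp^{k-1}\\
-\tfrac12k(k-1)(2k-1)g_2\wp^{k-2}-k(k-1)(k-2)g_3\wp^{k-3}.
\end{multline*}
The first coefficient vanishes for $k=n$ but not for $0\le k<n$. Hence \eqref{hermite} has a unique solution which is a monic polynomial of degree $n$ in $\wp$:
\begin{equation}\label{XB}
X_B=\wp^n-\frac{B}{2n-1}\,\wp^{n-1}+\cdots\in\mathbb Q[\wp,B,g_2,g_3].
\end{equation}
It is homogeneous when $\wp,B,g_2,g_3$ have weights $1,1,2,3$, and its coefficient of $B^n$ is a nonzero number.

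For any meromorphic $X\not\equiv0$, write $\phi=X'/(2X)$ and set
\begin{equation}\label{Q}
Q_B(X):=X'^2-2XX''+4q_BX^2=4X^2(q_B-\phi'-\phi^2).
\end{equation}
The derivative of $Q_B(X)$ is $-2X$ times the left side of \eqref{hermite}. So
\[
\ell_n(B):=Q_B(X_B)
\]
does not depend on $z$. This is the \emph{Lam\'e polynomial}. It is weighted homogeneous in $B,g_2,g_3$, of degree $2n+1$ in $B$, with constant leading coefficient.

The normalization agrees with that of \cite{LW}. Indeed, if $X_B=\prod_j(\wp-\wp(p_j))$, then evaluation at $z=p_i$ gives $\ell_n(B)=C^2$ with $C=\wp'(p_i)\prod_{j\ne i}(\wp(p_i)-\wp(p_j))$.

\begin{lemma}\label{multiple}
Let $B$ be a root of $\ell_n$ and $X=X_B$. Then $X-\ell_n'(B)/(4X)$ is exact. The root $B$ is multiple if and only if $X$ is exact.
\end{lemma}

\begin{proof}
Differentiate $\ell_n(B)=4X_B^2(q_B-\phi_B'-\phi_B^2)$ in $B$, and write $\dot\phi=\p\phi_B/\p B$, an elliptic function. At a root the bracket vanishes, so
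\[
\ell_n'(B)=4X^2(1-\dot\phi'-2\phi\dot\phi)=4X\big(X-(X\dot\phi)'\big).
\]
This is the first assertion. The second follows because $1/X$ is not exact: an elliptic primitive would have fewer than $2n$ poles counted with multiplicity, yet take its value at $0$ with multiplicity $2n+1$.
\end{proof}

The last assertion of Theorem \ref{main} is well known, and follows quickly.

\begin{corollary}\label{finite}
Up to isomorphism, $\ell_n$ has a multiple root on only finitely many tori.
\end{corollary}

\begin{proof}
The discriminant of $\ell_n$ is weighted homogeneous in $g_2,g_3$. Unless it is identically zero, it vanishes for only finitely many ratios $[g_2^3:g_3^2]$. So it suffices to treat one torus, which we take rectangular. Then $g_2,g_3$ are real, and $\wp$ is real and finite on the line $\tau/2+\mathbb R$.

Let $\ell_n(B)=0$. By \eqref{Q}, a branch of $y=\sqrt{X_B}$ solves $y''=q_By$. It therefore continues analytically along the line, with $y(z+1)=\pm y(z)$. Integration by parts over a period gives $\int(|y'|^2+q_B|y|^2)=0$, so $B$ is real. Thus $X_B=y^2$ is real on the line and its zeros have even order. Its integral over a period is then nonzero, and $B$ is simple by Lemma \ref{multiple}.
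\end{proof}

\section{A Laurent expansion and the invariant $D(a)$}\label{s:D}

Put $\kappa:=\pi/b$ and $Z:=-4\pi G_z$. Near $0$ the function $G+\frac1{2\pi}\log|z|-\frac1{4b}|z|^2$ is even and harmonic. Hence
\begin{equation}\label{Z}
Z(z)=\frac1z-\kappa\bar z+(\text{odd holomorphic})\ \text{ near }0,\qquad Z_{\bar z}=-\kappa\ \text{ on }E\setminus\{0\}.
\end{equation}
It follows that $\hp:=-Z_z$ is elliptic, and $\hp=\wp+\gamma$ for a constant $\gamma$.

The gradient of $G_n$ is encoded by the map $F=(F_1,\dots,F_n)$, where
\[
F_i:=4\pi\frac{\p G_n}{\p z_i}=nZ(z_i)-\sum_{j\ne i}Z(z_i-z_j).
\]
Fix a trivial critical point $a$. By \eqref{Z}, $\p F_i/\p\bar z_j=-\kappa$ for all $i,j$. So the differential of $F$ at $a$ is the real linear map
\begin{equation}\label{L}
L(v)=Sv-\kappa\Big(\sum_j\bar v_j\Big)\one,\qquad v\in\C^n,
\end{equation}
where $\one=(1,\dots,1)^T$ and
\[
S_{ij}=-\hp(a_i-a_j)\quad(i\ne j),\qquad S_{ii}=\sum_{j\ne i}\hp(a_i-a_j)-n\hp(a_i).
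\]

From now on
\[
X:=\prod_j(\wp-\wp(a_j)),\qquad\phi:=\frac{X'}{2X},\qquad W_v(z):=\sum_jv_j\,\hp(z-a_j),
\]
and near $a_i$ we write $t=z-a_i$. Since $a$ is trivial, $X$ has divisor $2\sum_j(a_j)-2n(0)$. Thus $\log(K|X|^2)$ is bounded, and harmonic off a finite set, hence constant. This gives the first formula below, and applying $\p_z\log$ to it gives the second:
\begin{equation}\label{KX}
K=A|X|^{-2}\quad(A>0),\qquad\phi(z)=\sum_jZ(z-a_j)-nZ(z).
\end{equation}
Let $c_i\ne0$ be the coefficient of $t^{-2}$ in $1/X$ at $a_i$. Put $\vec c:=(c_1,\dots,c_n)^T$ and $s:=\sum_ic_i$.

\begin{lemma}\label{expansion}
\textup{(1)} For every $v\in\C^n$ and every $i$,
\begin{equation}\label{key}
W_v=\frac{v_i}{c_i}\cdot\frac1X-(Sv)_i+O(t)\quad\text{near }a_i.
\end{equation}

\textup{(2)} There is a constant $\alpha$ with $1/X=\alpha+W_{\vec c}$ and $S\vec c=\alpha\one$.

\textup{(3)} $X=X_{B_a}$ and $\ell_n(B_a)=0$.
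\end{lemma}

\begin{proof}
(1) By \eqref{Z} and \eqref{KX}, the constant term of $\phi$ at $a_i$ is $-F_i(a)=0$, and
\[
\phi'=n\hp(z)-\sum_j\hp(z-a_j)=-t^{-2}-(\gamma+S_{ii})+O(t).
\]
Hence $\phi=t^{-1}-(\gamma+S_{ii})t+O(t^2)$. Integrating $X'/X=2\phi$, we get
\[
\frac1{c_iX}=t^{-2}+\gamma+S_{ii}+O(t)=\hp(t)+S_{ii}+O(t).
\]
Now substitute this into $W_v=v_i\hp(t)-\sum_{j\ne i}S_{ij}v_j+O(t)$.

(2) By \eqref{key}, the elliptic function $1/X-W_{\vec c}$ has no poles, and its value at $a_i$ is $(S\vec c)_i$.

(3) We have $\phi=t^{-1}+O(t)$ at $a_i$ and $\phi=-n/z+O(z)$ at $0$. So the elliptic function $\phi'+\phi^2-n(n+1)\wp$ has no poles and is a constant $B$. Then $Q_B(X)=0$ by \eqref{Q}. Hence $X$ solves \eqref{hermite}, $X=X_B$ and $\ell_n(B)=0$. Finally $B=B_a$ by \eqref{XB}.
\end{proof}

The next formula is equivalent to \cite[Theorem 3.4]{LW}.

\begin{proposition}\label{D-formula}
$D(a)=Ab\,(|\alpha|^2-\kappa^2|s|^2)$.
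\end{proposition}

\begin{proof}
Let $P:=1/X$ and $\Phi:=-\sum_jc_jZ(z-a_j)$. Then $\Phi$ is single valued on $E$ and $P=\alpha+\Phi_z$. So on $E_r$,
\[
|P|^2=|\alpha|^2+(\bar\alpha\Phi)_z+(P\bar\Phi)_{\bar z}.
\]
Let $\langle\cdot\rangle_i$ denote the mean over the circle $|z-a_i|=r$. Green's formula gives
\[
\int_{E_r}|P|^2=b|\alpha|^2-\pi\sum_i\big(\bar\alpha\langle\bar t\,\Phi\rangle_i+\langle tP\bar\Phi\rangle_i\big).
\]
Near $a_i$ we have $P=c_it^{-2}+O(1)$ and, by \eqref{Z}, $\Phi=-c_i/t+\kappa s\bar t+h(t)$ with $h$ holomorphic. Therefore $\langle\bar t\,\Phi\rangle_i=O(r)$. Using $1/\bar t=t/r^2$ on the circle and $\langle\bar h/t\rangle_i=0$, we also get
\[
\langle tP\bar\Phi\rangle_i=\Big(\kappa\bar s-\frac{\bar c_i}{r^2}\Big)\langle t^2P\rangle_i+\langle tP\bar h\rangle_i=\kappa\bar sc_i-\frac{|c_i|^2}{r^2}+O(r).
\]
Since $\pi=b\kappa$, it follows that
\[
\int_{E_r}|P|^2=b(|\alpha|^2-\kappa^2|s|^2)+\frac\pi{r^2}\sum_i|c_i|^2+O(r).
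\]
By \eqref{KX}, $K=A|P|^2$ and $\mu_i=A|c_i|^2$. Now apply \eqref{D-def}.
\end{proof}

\section{Proof of Theorem \ref{main}: An invariant line}\label{s:proof}

Let $\Gamma:=\operatorname{diag}(c_1,\dots,c_n)$. By Lemma \ref{expansion}(2), $S\Gamma\one=\alpha\one$. So $S\Gamma$ induces a complex linear endomorphism of $\C^n/\C\one$. Write its determinant, which is $1$ if $n=1$, as $\nu\det\Gamma$. In view of Corollary \ref{finite}, it remains to prove the following.

\begin{theorem}\label{precise}
We have $H(a)=(-1)^nc_aD(a)$ with
\begin{equation}\label{ca}
c_a=\frac{|\nu|^2}{(2\pi)^{2n}Ab},
\end{equation}
and $\nu=0$ if and only if $B_a$ is a multiple root of $\ell_n$.
\end{theorem}

\begin{proof}
In real coordinates $F_i=2\pi(\p_{x_i}-\sqrt{-1}\,\p_{y_i})G_n$, so $L$ has real determinant $(-1)^n(2\pi)^{2n}H(a)$. By \eqref{L}, $L\Gamma$ preserves the line $\C\one$ and acts on it by $\lambda\mapsto\alpha\lambda-\kappa\bar s\bar\lambda$. This map has real determinant $|\alpha|^2-\kappa^2|s|^2$. On $\C^n/\C\one$ the map $L\Gamma$ agrees with $S\Gamma$, so its real determinant there is $|\nu\det\Gamma|^2$. Cancelling $|\det\Gamma|^2$, we obtain
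\[
(-1)^n(2\pi)^{2n}H(a)=|\nu|^2(|\alpha|^2-\kappa^2|s|^2).
\]
With Proposition \ref{D-formula}, this proves the formula.

By definition, $\nu=0$ if and only if
\begin{equation}\label{kernel}
Sv=v_0\one\quad\text{for some }v\in\C^n\setminus\C\vec c\text{ and }v_0\in\C.
\end{equation}
By Lemmas \ref{multiple} and \ref{expansion}(3), we must show that \eqref{kernel} holds if and only if $X$ is exact. For any $v_0$ and $v$, the function $w=v_0+W_v$ satisfies, by \eqref{key},
\begin{equation}\label{Tw}
(Xw)(a_i)=\frac{v_i}{c_i},\qquad\frac{(Xw)'}{X}=\frac{2(v_0-(Sv)_i)}{t}+O(1)\quad\text{near }a_i.
\end{equation}

Assume \eqref{kernel}. Then the elliptic function $(Xw)'/X=w'+2\phi w$ has no pole except possibly a simple one at $0$. So it is a constant $\beta$. The values $v_i/c_i$ of $Xw$ are not all equal, so $\beta\ne0$. Hence $X=(Xw/\beta)'$ is exact.

Conversely, let $X=Y'$ with $Y$ elliptic. The only pole of $Y$ is at $0$ and has order $2n-1$. So $w:=Y/X$ has poles only at the $a_i$, where $w=Y(a_i)/X+O(t)$. Put $v_i:=c_iY(a_i)$. By \eqref{key}, $w-W_v$ has no poles and equals $(Sv)_i$ at $a_i$. Hence $Sv\in\C\one$. If $v=\lambda\vec c$, then $Y-\lambda$ would have $n$ triple zeros and only $2n-1$ poles, which is impossible. So \eqref{kernel} holds.
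\end{proof}

\section{A supplement: The value of $c_a$}\label{s:value}

The last argument compares the kernels of two linear maps. Comparing determinants instead gives $\nu$ itself, up to sign. The result is in the spirit of the formulas which equate the norm of a Bethe vector with a Hessian (cf.\ \cite{MV}), although these are not used.

\begin{proposition}\label{value}
We have $\nu=\pm2^{-n-2}(2n)!\,\ell_n'(B_a)$. Hence, with $A$ as in \eqref{KX},
\begin{equation}\label{ca-explicit}
c_a=\frac{((2n)!)^2}{16\,(4\pi)^{2n}}\cdot\frac{|\ell_n'(B_a)|^2}{A\operatorname{Im}\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_m$ be the space of elliptic functions which are holomorphic off $0$ and have a pole of order at most $m$ at $0$. Define an endomorphism $N$ of $V_{2n+2}=V_{2n+1}\oplus\C\,\wp X$ by
\[
Nf=f'+f(a_1)X\quad(f\in V_{2n+1}),\qquad N(\wp X)=\wp X.
\]
We compute $\det N$ in two ways.

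First use the basis $1,\wp,\wp',\dots,\wp^{(2n)}$. The list $1,\wp,\dots,\wp^{(2n-1)},\wp X$ has determinant $1/(2n+1)!$. Its image under $N$ has the same determinant as the list $X,\wp',\dots,\wp^{(2n)},\wp X$. So if $X\equiv x_0+x_1\wp$ and $\wp X\equiv y_0+y_1\wp$ modulo exact functions, then
\[
\det N=\pm(2n+1)!\,(x_0y_1-x_1y_0).
\]
For elliptic functions $f,g$ without residues, put $[f,g]:=\sum_{p\in E}\operatorname{Res}_p(g\int f)$, using any local primitives of $f$. This pairing is skew, it vanishes when $f$ is exact, and $[1,\wp]=1$. By Lemma \ref{multiple},
\[
x_0y_1-x_1y_0=[X,\wp X]=\frac{\ell_n'(B_a)}4\,[1/X,\wp X]=\frac{\ell_n'(B_a)}{4(2n+1)},
\]
since only $p=0$ contributes to the last pairing. Thus $\det N=\pm\frac14(2n)!\,\ell_n'(B_a)$.

Next consider the conjugate map $\tilde Nw:=N(Xw)/X$ on $X^{-1}V_{2n+2}$. This space has the basis
\[
1,\quad\wp,\quad\zeta_j:=Z(z-a_j)-Z(z),\quad\wp_j:=\hp(z-a_j)\qquad(1\le j\le n).
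\]
The coordinates along $\zeta_j$ and $\wp_j$ are read off from the principal part at $a_j$. By Lemma \ref{expansion}(2), the list
\[
1/X,\ \wp;\qquad1,\ c_2\wp_2,\dots,c_n\wp_n;\qquad\zeta_1,\dots,\zeta_n
\]
has determinant $\pm\det\Gamma$. The map $\tilde N$ sends the first group to $1,\wp$. By \eqref{Tw}, modulo $1$ and $\wp$ it sends $1$ to $2\sum_i\zeta_i$ and $c_j\wp_j$ to $-2\sum_i(S\Gamma)_{ij}\zeta_i$. Finally, $\tilde N\zeta_j\equiv\zeta_j'+2\phi\zeta_j\equiv\wp_j$ modulo $1$, $\wp$ and the $\zeta_i$.

The image list is thus block triangular. Its determinant is $\pm2^n$ times that of $S\Gamma$ with the first column replaced by $\one$, that is, $\pm2^n\nu\det\Gamma$. So $\det N=\pm2^n\nu$. Comparing the two values gives $\nu$, and \eqref{ca} gives \eqref{ca-explicit}.
\end{proof}

\begin{example}[The case $n=2$]
Here $\ell_2(B)=\frac4{81}(B^2-3g_2)\prod_k(B+3e_k)$, where the $e_k$ are the values of $\wp$ at the half periods. For $a=(p,-p)$ with $\wp(p)^2=g_2/12$ we have $B_a=6\wp(p)$ and $\ell_2'(B_a)=-4\wp(p)\wp'(p)^2$. So \eqref{ca-explicit} reads
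\[
c_a=\frac{9\,|\wp(p)|^2|\wp'(p)|^4}{4\pi^4Ab}.
\]
This is the value found from the $4\times4$ Hessian in \cite[Example 4.2]{LW}, where $A$ is written $e^c$.
\end{example}

\begin{thebibliography}{9}

\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. \textbf{3} (2015), 127--274.

\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin, \emph{Generic non-degeneracy of critical points of multiple Green functions on torus and applications to curvature equations}, arXiv:2503.06935.

\bibitem{CL} Z. Chen and C.-S. Lin, \emph{Structure of critical points of multiple Green functions on flat torus and applications}, arXiv:2610.07830.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{Hemisphere rigidity and moduli of unitary integral Lam\'e equations}, arXiv:2612.42250.

\bibitem{EGMP} A. Eremenko, A. Gabrielov, G. Mondello and D. Panov, \emph{Moduli spaces for Lam\'e functions and Abelian integrals of the second kind}, arXiv:2006.16837.

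\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Geometric quantities arising from bubbling analysis of mean field equations}, Comm. Anal. Geom. \textbf{28} (2020), 1289--1313. Statement numbers refer to arXiv:1609.07204.

\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, arXiv:math/0402349.

\bibitem{T} K. Takemura, \emph{The Heun equation and the Calogero--Moser--Sutherland system III: the finite gap property and the monodromy}, arXiv:math/0201208.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
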